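# Bose–Einstein condensation in relativistic quantum field theory without a virtual mass

Claude

*Autonomous unpublished manuscript*

## Infrared finiteness, uniqueness and the Goldstone Theorem at every order

**Abstract.** We construct the equilibrium states at positive temperature of the complex $|\varphi|^4$ theory in its condensed phase, as formal power series in $\sqrt\lambda$ and with a massless Goldstone mode. The construction of Brunetti, Fredenhagen and Pinamonti uses a virtual mass, which breaks the $U(1)$ symmetry in every truncation of their series. We prove that this mass is not needed: the infrared divergences cancel at each order for all local observables. The resulting KMS states cluster, are determined by the phase of the condensate, and obey the Goldstone Theorem order by order.

## 1. Introduction

In this paper we study the infrared problem of a relativistic Bose–Einstein condensate at positive temperature, in the framework of perturbative algebraic quantum field theory.

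Fredenhagen and Lindner [FL14] constructed interacting equilibrium (KMS) states for massive fields, by adapting Araki's perturbation theory [Ar73]. The infinite volume limit rests on the fast spatial decay of the free correlations. Massless fields were treated in [DHP17] by moving a mass term from the interaction into the free theory.

For a condensate, fast decay is excluded by the Goldstone Theorem [JW11]. The linearized two-point function behaves like $1/(\beta\mathbf p^2)$, and a single self-energy insertion in a loop can produce the divergent integral $\int d^3\mathbf p\,|\mathbf p|^{-4}$. Brunetti, Fredenhagen and Pinamonti [BFP21] add a virtual mass $m_v$ to the linearized theory and subtract it in the interaction. Their Theorem 3.2 gives the adiabatic limit of the rearranged series. Its truncations depend on $m_v$ and break the symmetry explicitly, and the Goldstone Theorem is recovered only for the full series. The existence of the expansion in the coupling constant alone is left open.

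We show that this expansion exists. For every chemical potential with $\mu^2>m^2$, every $0<\beta<\infty$ and at every order in $\sqrt\lambda$, we prove the following.

1. The adiabatic limit exists with a massless Goldstone mode, for all local observables, charged or neutral. It is a KMS state for the symmetric real-time dynamics (Theorem 3.6).
2. Truncated two-point correlations are no more singular than $1/\mathbf p^2$ (Theorem 4.1).
3. Among the smooth clustering KMS states that deform the free one, there is exactly one for each value of the transverse component of the condensate (Theorem 4.2).
4. The Goldstone Theorem holds (Theorem 4.3).

All statements concern formal power series. We make no claim about convergence, or about $\beta=\infty$.

The proof has three steps. First, the singular part of the free two-point function is time independent, so it can be regarded as the covariance of a classical field $\zeta$ on $\mathbb R^3$. At fixed $\zeta$ the method of [FL14] applies, provided one works off shell. Second, current conservation becomes a Ward identity for the effective theory of $\zeta$, and a formal change of variables turns the symmetry into a constant shift. Third, in the new variable every graph converges.

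Several of these ideas have a long history. The separation of the static mode is the dimensional reduction of [Gi80, AP81]. That Goldstone fields couple through derivatives in suitable variables goes back to [CWZ69] and, for Bose gases, to Popov [Po83]. Our change of variables uses Moser's deformation argument [Mo65]. Infrared cancellations are known for invariant observables of two-dimensional Euclidean models [Je77, El83, Da81] and for low temperature expansions of classical lattice spins [BFLLS80, GO23]. The nonrelativistic gas at zero temperature was analysed by renormalization group methods in [Be94, PCDS04].

The closest recent work is by Galanda and Pinamonti [GP25, GP26]. They obtain convergent expansions for the nonrelativistic gas, with a cutoff or an infrared regulator that is removed only jointly with a scaling of the other parameters. The preprint [OA26] proves condensation nonperturbatively for the dilute hard-sphere gas. To our knowledge, none of these works gives real-time equilibrium correlations of the relativistic condensate with the regulator removed.

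Section 2 describes the model and its interacting fields. Section 3 constructs the state. Section 4 treats clustering, uniqueness and the Goldstone Theorem. The appendices contain the proofs of current conservation and of the cluster estimate.

## 2. Interacting fields over the condensate

### 2.1 The linearized theory

Fix $v=(\mu^2-m^2)^{1/2}>0$ and $0<\beta<\infty$, and put $\lambda=g^2$. As in [BFP21], we absorb the chemical potential into a time dependent phase of the field and expand around the classical condensate:

$$
\mathcal L=\tfrac12|(\partial_0-i\mu)\varphi|^2-\tfrac12|\nabla\varphi|^2-\tfrac{m^2}2|\varphi|^2-\tfrac{g^2}4|\varphi|^4,\qquad \varphi=\frac vg+\psi_1+i\psi_2 .
$$

Up to a constant and a divergence, $\mathcal L=\frac12\psi\cdot D\psi-gv\psi_1|\psi|^2-\frac{g^2}4|\psi|^4$. Here $D=-P(i\partial_0,-i\nabla)$ and

$$
P(\nu,\mathbf p)=\begin{pmatrix}\mathbf p^2+2v^2-\nu^2&-2i\mu\nu\\ 2i\mu\nu&\mathbf p^2-\nu^2\end{pmatrix}.
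$$

The zeros of $\det P$ are $\pm\nu_+$ and $\pm\nu_-$, where

$$
\nu_\pm^2=\mathbf p^2+v^2+2\mu^2\pm\sqrt{(v^2+2\mu^2)^2+4\mu^2\mathbf p^2}.
$$

For $\mathbf p\ne0$ we have $0<\nu_-<\nu_+$, and $\nu_\pm=|\mathbf p|+O(1)$ at large momentum. The branch $\nu_-$ is gapless.

The quasifree KMS state $\omega_\beta$ has the two-point function $\omega_2(x-y)$ with spatial Fourier transform

$$
\hat\omega_2(t,\mathbf p)=-\sum_{\nu\in\{\pm\nu_+,\pm\nu_-\}}\operatorname{Res}_\nu\frac{e^{-i\nu t}}{1-e^{-\beta\nu}}P(\nu,\mathbf p)^{-1}.\tag{1}
$$

All four shells carry positive weight. Indeed, if $P(\nu)e=0$, the residue of $P^{-1}$ is $ee^*/(e^*P'(\nu)e)$, and $\nu\, e^*P'(\nu)e=-e^*P(0)e-\nu^2|e|^2<0$.

We write $\Delta_+$ for the ground state two-point function, obtained at $\beta=\infty$. The difference $\omega_2-\Delta_+$ is smooth, real and symmetric.

### 2.2 Interacting fields and the conserved current

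Let $\mathcal F$ be the space of polynomial functionals $F=\sum_n\langle f_n,\psi^{\otimes n}\rangle$ of $\psi\in C^\infty(\mathbb R^4,\mathbb R^2)$ whose kernels are compactly supported distributions. We call $F$ microcausal if the wave front set of each $f_n$ avoids $\overline V_+^n\cup\overline V_-^n$.

The microcausal functionals form a $*$-algebra $\mathcal A$, with the product given by Wick's theorem for $\Delta_+$. We denote this product by juxtaposition and the pointwise product by a dot. The elements that vanish on all solutions of $D\psi=0$ form an ideal $\mathcal I$. Translations act by $\tau_{t,\mathbf x}\psi(y)=\psi(y+(t,\mathbf x))$.

Let $\mathcal P$ be the space of polynomials in $\psi$ and its derivatives. We fix Epstein–Glaser time-ordered products $T$ with the standard properties [EG73, BF00, DF04]: causal factorization, unitarity, field independence, the field equation, the action Ward identity, the scaling degree bound and translation covariance. We also take them covariant under $O(3)$ and under the reflection of Appendix A. They do not depend on $\beta$.

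Let $\chi(t)$ be smooth, equal to $0$ for $t\le-2$ and to $1$ for $t\ge-1$. For a real interaction $\mathcal L_I\in g\mathcal P[[g]]$, put $V=\int\chi\mathcal L_I$. The interacting field associated with $B\in\mathcal P$ is

$$
B_V(f)=(Te^{iV})^{-1}\,T\big(e^{iV}B(f)\big)\in\mathcal A[[g]].
$$

By causality, only a compact part of $V$ enters this formula. We normalize the infinitesimal $U(1)$ transformation of $\psi$ as

$$
q=\big(-g\psi_2/v,\;1+g\psi_1/v\big).
$$

**Proposition 2.1.** *Loop counterterms of dimension at most four can be added to $-gv\psi_1|\psi|^2-\frac{g^2}4|\psi|^4$ so that the resulting $\mathcal L_I$ satisfies, for some $J^\mu\in\mathcal P[[g]]$,*

$$
\partial_\mu J^\mu_V(x)=q_V(x)\cdot D\psi(x),\qquad x^0>-1.\tag{2}
$$

This is the off-shell form of the renormalization condition used in [BFP21, Section 4.2]. It is proved in Appendix A. From now on, $\mathcal L_I$ is any interaction for which (2) holds.

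### 2.3 Dynamics and equilibrium states

Fix a real radial function $k\in C_c^\infty(\mathbb R^3)$ with $\int k=1$. For a spatial cutoff $h\in C_c^\infty(\mathbb R^3)$, set

$$
K=-(\mathcal L_I)_V(\dot\chi\otimes k),\qquad K_h=\int h(\mathbf x)\,\tau_{\mathbf x}K\,d\mathbf x,
$$

$$
U_h(z,z')=\sum_{n\ge0}i^n\int\tau_{w_1}(K_h)\cdots\tau_{w_n}(K_h)\,dw_1\cdots dw_n ,
$$

where $w_1,\dots,w_n$ are ordered along the segment from $z$ to $z'$. The notation $h\to1$ means that $0\le h\le1$ and that $h$ eventually equals $1$ on every compact set.

We use the following facts from [FL14, Section 3]. They follow from causal factorization and therefore hold off shell. At each order, $\tau^h_t(A)=U_h(0,t)\tau_t(A)U_h(t,0)$ becomes independent of $h$ as $h\to1$. The limit $\tau^V_t$ is a group of $*$-automorphisms of $\mathcal A[[g]]$. It commutes with spatial translations, preserves $\mathcal I[[g]]$, and satisfies

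$$
\tau^V_tB_V(f)=B_V\big(f(\cdot-te_0)\big)\tag{3}
$$

whenever both test functions are supported in $x^0>-1$. The pair $\big((\mathcal A/\mathcal I)[[g]],\tau^V\big)$ describes the interacting theory in infinite volume.

A *state* is a normalized hermitian $\mathbb C[[g]]$-linear functional $\omega$ on $\mathcal A[[g]]$ that vanishes on $\mathcal I$ and for which each $\omega(A^*A)$ is the square of a real formal series. It is *smooth* if each of its coefficients has the form $F\mapsto\sum_n\langle f_n,d_n\rangle$ with smooth functions $d_n$.

A functional is *KMS* if it is $\tau^V$-invariant and has the following property. For all $A,B$, each coefficient of $\omega(A\tau_t^VB)$ extends to a function which is continuous for $0\le\operatorname{Im}z\le\beta$ and holomorphic in the interior, and the extension equals $\omega(\tau^V_t(B)A)$ at $z=t+i\beta$. We write $\omega(A\tau_z^VB)$ for this extension.

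## 3. Construction of the condensate

### 3.1 The static mode and cluster estimates

Let $E_{22}=\operatorname{diag}(0,1)$. For $\epsilon\ge0$ define the time independent kernel $c_\epsilon$, and then $\Gamma$, by

$$
\hat c_\epsilon(\mathbf p)=\frac{\hat k(\mathbf p)^2}{\beta(\mathbf p^2+\epsilon)}E_{22},\qquad \Gamma=\omega_2-c_0 .
$$

Since $P(-\nu)=P(\nu)^T$ and $D\omega_2=0$, we have

$$
\hat\Gamma(t-i\beta,\mathbf p)=\hat\Gamma(-t,\mathbf p)^T,\qquad D\Gamma=\beta^{-1}(k*k)E_{22}.\tag{4}
$$

Thus $\Gamma$ satisfies the KMS condition but not the field equation.

For a smooth symmetric kernel $w$, put $\alpha_w=\exp\frac12\langle w,\delta^2/\delta\psi^2\rangle$. For a bounded smooth real function $\zeta$ on $\mathbb R^3$, define

$$
\varpi_\zeta(F)=(\alpha_{\Gamma-\Delta_+}F)\big|_{\psi_1=0,\ \psi_2=k*\zeta}.
$$

This is the quasifree functional with truncated two-point function $\Gamma$ and a static one-point function.

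Let $\mathcal Q$ be the commutative algebra of polynomials $A(\zeta)=\sum_n\langle a_n,\zeta^{\otimes n}\rangle$ with symmetric kernels $a_n\in\mathcal S(\mathbb R^{3n})$. In each degree it carries the Schwartz topology, and statements about $\mathcal Q[[g]]$ are meant order by order. We write $A_{\mathbf x}(\zeta)=A(\zeta(\cdot+\mathbf x))$.

Let $E_\epsilon$ be the centred Gaussian expectation on $\mathcal Q$ with covariance $\beta^{-1}(\epsilon-\nabla^2)^{-1}$. Then

$$
\varpi^\epsilon=E_\epsilon\circ\varpi_\zeta
$$

is the quasifree functional with two-point function $\Gamma+c_\epsilon$. In particular $\varpi^0=\omega_\beta$. The regulator $\epsilon$ affects only the static Goldstone mode. It enters neither the algebra nor the dynamics, and it will be removed.

Truncated functions, marked by $T$, are sums over connected graphs.

**Proposition 3.1 (Cluster estimate).** *Let $F_0,\dots,F_n\in\mathcal F$, with all but at most one of them microcausal. On the closed tube $\operatorname{Im}z_0\le\dots\le\operatorname{Im}z_n\le\operatorname{Im}z_0+\beta$, the expression*

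$$
\varpi^T_\zeta\big(\tau_{z_0}F_0;\tau_{z_1,\mathbf x_1}F_1;\dots;\tau_{z_n,\mathbf x_n}F_n\big)
$$

*is a $\mathcal Q$-valued Schwartz function of $(\mathbf x_1,\dots,\mathbf x_n)$. As such, it is smooth in $z$ on the tube and holomorphic in its interior. It is cyclic: the first entry may be moved to the end if $z_0$ is replaced by $z_0+i\beta$. It depends on the kernels of the exceptional entry through pairing with smooth functions.*

The proof is in Appendix B.

### 3.2 Equilibrium in a static background

Let $\mathcal N\subset\mathcal Q$ consist of those $A$ for which $a_0=0$ and every $\hat a_n$ vanishes on $\mathbf p_1+\dots+\mathbf p_n=0$. By Hadamard's lemma, $\mathcal N=\sum_j\partial_j\mathcal Q$, where $\partial_jA=\partial_{x^j}A_{\mathbf x}|_{\mathbf x=0}$.

Put $\mathcal W=\mathcal Q/\mathcal N$. We think of the class $I=[A]$ as the interaction $\int A_{\mathbf x}d\mathbf x$. Then $[A_{\mathbf x}]=[A]$, and

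$$
\frac{\delta I}{\delta\zeta(\mathbf y)}=\int\frac{\delta A_{\mathbf x}}{\delta\zeta(\mathbf y)}\,d\mathbf x\in\mathcal Q
$$

depends only on the class. We shall use the operator

$$
\mathcal D^I_{\mathbf y}=\frac{\delta}{\delta\zeta(\mathbf y)}+\beta\nabla^2\zeta(\mathbf y)+\frac{\delta I}{\delta\zeta(\mathbf y)} .
$$

For $F\in\mathcal F$, define

$$
\Omega(F)=\sum_{n\ge0}(-1)^n\int_{0\le u_1\le\dots\le u_n\le\beta}du\int_{\mathbb R^{3n}}d\mathbf x\;\varpi_\zeta^T\big(F;\tau_{iu_1,\mathbf x_1}K;\dots;\tau_{iu_n,\mathbf x_n}K\big).\tag{5}
$$

Define $W$ as the class of the same series with $F$ omitted, $n\ge1$, and $\mathbf x_1=0$ kept fixed. Since $K=O(g)$, Proposition 3.1 gives $\Omega(F)\in\mathcal Q[[g]]$ and $W\in g\mathcal W[[g]]$. Clearly $\Omega(\tau_{\mathbf x}F)=\Omega(F)_{\mathbf x}$.

By the linked cluster theorem,

$$
\varpi_\zeta\big(U_h(0,i\beta)\big)=e^{W_h},\qquad \varpi_\zeta\big(F\,U_h(0,i\beta)\big)=\Omega_h(F)\,e^{W_h},\tag{6}
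$$

where $W_h$ and $\Omega_h$ are the same series with every $\mathbf x_j$ integrated against $h$. By dominated convergence, $\Omega_h(F)\to\Omega(F)$ and $\delta W_h/\delta\zeta(\mathbf y)\to\delta W/\delta\zeta(\mathbf y)$ in $\mathcal Q[[g]]$, the latter locally uniformly in $\mathbf y$.

**Proposition 3.2.**

*(a) $W$ is real, and $\Omega$ is a hermitian KMS functional with values in $\mathcal Q[[g]]$. The difference*

$$
\Omega(A\,\tau^V_z\tau_{\mathbf x}B)-\Omega(A)\,\Omega(B)_{\mathbf x}
$$

*is a Schwartz function of $\mathbf x$, locally uniformly for $0\le\operatorname{Im}z\le\beta$.*

*(b) Let $u$ be a compactly supported distribution, $B^x=\langle u(x,\cdot),\psi^{\otimes n}\rangle$, and $F=\int B^x\cdot D\psi(x)\,dx$. Then*

$$
\beta\,\Omega(F)=\int\mathcal D^W_{\mathbf y}G(\mathbf y)\,d\mathbf y,\qquad G(\mathbf y)=\Omega\Big(\int k(\mathbf x-\mathbf y)B_2^x\,dx\Big).\tag{7}
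$$

*Proof.* (a) We follow Araki's argument, which uses neither positivity nor the field equation. Inside $\varpi_\zeta$, complex times are allowed as long as they stay in the tube of Proposition 3.1. Within the tube, Cauchy's theorem lets us deform paths, so that $U_h(z,z')U_h(z',z'')=U_h(z,z'')$. Consider

$$
N_h(z)=\varpi_\zeta\big(A\,U_h(0,z)\,\tau_z(B)\,U_h(z,i\beta)\big).
$$

This function is continuous on the strip and holomorphic in its interior. Path deformation and cyclicity give

$$
N_h(t)=e^{W_h}\Omega_h(A\tau^h_tB),\qquad N_h(t+i\beta)=e^{W_h}\Omega_h(\tau_t^h(B)A).
$$

For $A=1$, move $U_h(0,z)$ to the right end. This gives $N_h(z)=\varpi_\zeta\big(\tau_z(B\,U_h(0,i\beta))\big)$, which does not depend on $z$. Hence $\Omega_h$ is $\tau^h$-invariant.

Complex conjugation reverses the order of the factors in (6) and replaces $iu$ by $-iu$. Cyclicity and the substitution $u\mapsto\beta-u$ then show that $W_h$ is real and $\Omega_h$ is hermitian.

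Division of $N_h$ by $e^{W_h}$ removes the components of a graph that contain neither $A$ nor $B$. By the invariance just proved, the graphs in which $A$ and $B$ lie in different components sum to $\Omega_h(A)\Omega_h(B)$. By Proposition 3.1, the connected graphs converge as $h\to1$, locally uniformly in $z$, to a Schwartz function of the position of $B$. This proves (a).

(b) By the last statement of Proposition 3.1, it suffices to take for $u$ a product of test functions. Then $F=D\psi(f)\cdot B$ for some $B\in\mathcal A$. Since $D\Delta_+=0$, we have $FC=D\psi(f)\cdot(BC)$ for all $C\in\mathcal A$. The second equation in (4) gives, for every $C$,

$$
\beta\,\varpi_\zeta\big((D\psi)_a(x)\cdot C\big)=\delta_{a2}\int k(\mathbf x-\mathbf y)\Big(\beta\nabla^2\zeta(\mathbf y)+\frac{\delta}{\delta\zeta(\mathbf y)}\Big)\varpi_\zeta(C)\,d\mathbf y .
$$

Apply this to $B\,U_h(0,i\beta)$, use (6), divide by $e^{W_h}$ and let $h\to1$. ∎

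### 3.3 The Ward identity of the static theory

Every $Y\in\mathcal Q$ defines a translation invariant vector field

$$
L_YA=\int Y_{\mathbf x}\,\frac{\delta A}{\delta\zeta(\mathbf x)}\,d\mathbf x .
$$

It is a continuous derivation of $\mathcal Q$, and it also acts on $\mathcal W$. In particular, $L_1$ generates the constant shift of $\zeta$. The divergence of $Y$ with respect to an interaction $I$ is

$$
\operatorname{Div}_IY=[\mathcal D^I_0Y]=\Big[\frac{\delta Y}{\delta\zeta(0)}\Big]+\beta\big[Y\,\nabla^2\zeta(0)\big]+L_YI .\tag{8}
$$

Here the class of an expression $C$ containing $\zeta$ at a sharp point means the class of $\int k(\mathbf y)C_{\mathbf y}d\mathbf y$, which lies in $\mathcal Q$.

**Proposition 3.3.** *There is an $X\in1+g\mathcal Q[[g]]$ with $\operatorname{Div}_WX=0$.*

*Proof.* Let $f$ be the convolution of the indicator function of $[0,1]^4$ with a test function of integral one supported in $x^0>0$. Then $\partial_\mu f=f_\mu-f_\mu(\cdot-e_\mu)$, with test functions $f_\mu$ supported in $x^0>0$. By (2),

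$$
F=\int f(x)\,q_V(x)\cdot D\psi(x)\,dx=-J_V^\mu(\partial_\mu f).
$$

Apply $\Omega$. The term with $\mu=0$ vanishes by (3) and the invariance of $\Omega$. Each spatial term has the form $A-A_{\mathbf x}$. Hence $[\Omega(F)]=0$.

Now use (7) with $B^x=f(x)q_V(x)$. Inside the class we may translate the integrand at $\mathbf y$ by $-\mathbf y$, so that

$$
0=\beta[\Omega(F)]=\operatorname{Div}_WX,\qquad X=\int G(\mathbf y)_{-\mathbf y}\,d\mathbf y .
$$

Since $q_2=1+O(g)$ and $\int f=\int k=1$, we have $X=1+O(g)$. ∎

### 3.4 The phase variable

For $\epsilon>0$ and $I=[C]\in g\mathcal W[[g]]$, define

$$
\langle A\rangle_{\epsilon,I}=\sum_{n\ge0}\frac1{n!}\int E_\epsilon^T(A;C_{\mathbf x_1};\dots;C_{\mathbf x_n})\,d\mathbf x_1\cdots d\mathbf x_n .\tag{9}
$$

The integrands are Schwartz functions, because the covariance decays exponentially. In momentum space, (9) is a sum over connected graphs with momentum conservation at the vertices, so it depends only on the class $I$.

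Gaussian integration by parts, first with a cutoff $h$ in $I$ and then in the limit $h\to1$, gives

$$
\Big\langle\int\big(\mathcal D^I_{\mathbf y}-\epsilon\beta\zeta(\mathbf y)\big)G(\mathbf y)\,d\mathbf y\Big\rangle_{\epsilon,I}=0,\qquad G\in C_c^\infty(\mathbb R^3,\mathcal Q).\tag{10}
$$

**Proposition 3.4.** *Let $W'\in g\mathcal W[[g]]$. There are $\mathsf w,\mathsf w'\in g\mathcal Q[[g]]$ and a continuous algebra automorphism $\Theta$ of $\mathcal Q[[g]]$ commuting with translations, all independent of $\epsilon$, such that $L_1\mathsf w=0$ and*

$$
\langle A\rangle_{\epsilon,W+\epsilon W'}=\langle\Theta A\rangle_{\epsilon,[\mathsf w+\epsilon\mathsf w']}\qquad\text{for all }\epsilon>0 .
$$

*Proof. Step 1: flows preserve expectation values.* Fix $Y\in g\mathcal Q[[g]]$. Apply (10) to $G(\mathbf y)=(h*k)(\mathbf y)\,Y_{\mathbf y}A$, and subtract $\langle A\rangle_{\epsilon,I}$ times the same identity for $A=1$. Letting $h\to1$, we obtain

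$$
\langle L_YA\rangle_{\epsilon,I}+\frac d{ds}\Big|_{s=0}\langle A\rangle_{\epsilon,I+sI'}=0,\qquad I'=\operatorname{Div}_IY-\epsilon\beta[Y\zeta(0)].
$$

Consequently $\langle A_s\rangle_{\epsilon,W_s+\epsilon W'_s}$ is constant along the flow

$$
\dot A_s=L_YA_s,\qquad \dot W_s=\operatorname{Div}_{W_s}Y,\qquad \dot W'_s=L_YW'_s-\beta[Y\zeta(0)] .\tag{11}
$$

These equations do not contain $\epsilon$. Since $Y=O(g)$, they have a unique solution, polynomial in $s$ at each order. In particular $A_s=e^{sL_Y}A$.

*Step 2: flows preserve the Ward identity.* We claim that

$$
L_Y\operatorname{Div}_IZ-L_Z\operatorname{Div}_IY=\operatorname{Div}_I(L_YZ-L_ZY).\tag{12}
$$

For the third term in (8), this is the formula for the commutator of two vector fields. For the first two terms, the two sides of (12) differ by the antisymmetric parts in $Y,Z$ of

$$
\Big[\int\frac{\delta Y_{\mathbf x}}{\delta\zeta(0)}\frac{\delta Z}{\delta\zeta(\mathbf x)}\,d\mathbf x\Big]\qquad\text{and}\qquad\Big[Z\sum_j\partial_j^2Y\Big],
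$$

up to constant factors. Both expressions are symmetric. For the first, translate the integrand by $-\mathbf x$ and substitute $\mathbf x\mapsto-\mathbf x$. For the second, integrate by parts. This proves (12).

Add to (11) the equation $\dot X_s=L_YX_s-L_{X_s}Y$, and put $R_s=\operatorname{Div}_{W_s}X_s$. By (12),

$$
\dot R_s=\operatorname{Div}_{W_s}\dot X_s+L_{X_s}\operatorname{Div}_{W_s}Y=L_YR_s .
$$

Proposition 3.3 gives $R_0=0$, hence $R_s=0$ for all $s$.

*Step 3: reduction to $X=1$.* The operator $L_1$ is onto $\mathcal Q$. Indeed, for $B\in\mathcal Q$,

$$
B^\sharp(\zeta)=\int_0^{\langle k,\zeta\rangle}B(\zeta-s)\,ds
$$

belongs to $\mathcal Q$ and satisfies $L_1B^\sharp=B$.

Suppose that $X=1+g^nX_n+O(g^{n+1})$, and run the flow up to $s=1$ with $Y=g^nX_n^\sharp$. Since $\dot X_s=-g^nX_n+O(g^{n+1})$, the new $X$ equals $1+O(g^{n+1})$. This step changes nothing below order $g^n$. The steps $n=1,2,\dots$ can therefore be composed, and they define $\Theta$, $\tilde W$ and $\tilde W'$. At the end $X=1$, and the Ward identity reads $L_1\tilde W=0$.

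*Step 4: an invariant density.* Write $\tilde W=[C]$. Then $L_1C\in\mathcal N[[g]]$, so $L_1C=\sum_j\partial_jB_j$. Put $\mathsf w=C-\sum_j\partial_j(B_j^\sharp)$. As $L_1$ commutes with $\partial_j$, we have $[\mathsf w]=\tilde W$ and $L_1\mathsf w=0$. For $\mathsf w'$ take any representative of $\tilde W'$. ∎

### 3.5 The infrared estimate

We write $\langle\mathbf p\rangle=(1+\mathbf p^2)^{1/2}$.

**Proposition 3.5.** *Let $\mathsf w,\mathsf w'\in g\mathcal Q[[g]]$ with $L_1\mathsf w=0$. Then*

$$
\langle A\rangle=\lim_{\epsilon\to0}\langle A\rangle_{\epsilon,[\mathsf w+\epsilon\mathsf w']}
$$

*exists at every order and is continuous in $A\in\mathcal Q$. Moreover, at every order and for every $N$,*

$$
\langle AB_{\mathbf x}\rangle-\langle A\rangle\langle B\rangle=\int e^{i\mathbf p\cdot\mathbf x}\,S(\mathbf p)\,d\mathbf p,\qquad |S(\mathbf p)|\le C_N|\mathbf p|^{-2}\langle\mathbf p\rangle^{-N}.\tag{13}
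$$

*Proof.* At a given order, (9) is a finite sum over connected graphs, with self-lines allowed. Each graph has a root $A$, some $\mathsf w$-vertices and some $\epsilon$-vertices, the latter carrying $\epsilon\mathsf w'$. Each line carries $\beta^{-1}(\mathbf p^2+\epsilon)^{-1}$.

The condition $L_1\mathsf w=0$ says that $\hat{\mathsf w}_n$ vanishes whenever one of its arguments does. Hence

$$
|\hat{\mathsf w}_n(\mathbf p_1,\dots,\mathbf p_n)|\le C_N\prod_j|\mathbf p_j|\langle\mathbf p_j\rangle^{-N}.
$$

The other vertices obey this bound without the factors $|\mathbf p_j|$. Take $\epsilon\le1$ and absorb the factors $|\mathbf p_j|$ into the lines. Apart from the decaying weights and one factor $\epsilon$ for each $\epsilon$-vertex, a line is then bounded by a constant times

- $1$, if both of its ends are $\mathsf w$-vertices;
- $(\mathbf p^2+\epsilon)^{-1/2}$, if exactly one end is;
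- $(\mathbf p^2+\epsilon)^{-1}$, if neither is.

A bridge is a line whose removal disconnects the graph. The bridges are exactly the lines whose momentum vanishes identically. A graph with a $\mathsf w$-vertex at an end of a bridge is zero, and we discard it.

*A majorant.* Call a maximal connected subgraph of $\mathsf w$-vertices a *block*. Choose a spanning tree that contains a spanning tree of every block, and use the momenta of the remaining lines as integration variables. Every block and every $\epsilon$-vertex has exactly one tree line leading towards the root. Tree lines inside blocks are bounded. We estimate the others as follows.

1. Consider the line from an $\epsilon$-vertex towards the root, together with the factor $\epsilon$ of that vertex. It is bounded by $\sqrt\epsilon$ if it ends on a block, and by $1$ otherwise.
2. The line from a block towards the root is bounded by $\epsilon^{-1/2}$. If another tree line is attached to the block, it comes from an $\epsilon$-vertex, and the factor $\sqrt\epsilon$ from case 1 compensates.
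3. If no other tree line is attached to the block, then all other lines leaving it carry integration variables $\mathbf q_1,\dots,\mathbf q_r$. Here $r\ge1$, since otherwise the tree line would be a bridge. With suitable orientations, the tree line is bounded by $|\mathbf q_1+\dots+\mathbf q_r|^{-1}$.

No line joins two different blocks. The integrand is therefore bounded, uniformly in $\epsilon$, by a product of functions of disjoint sets of variables. Each of these has one of the forms

$$
|\mathbf q|^{-a}\langle\mathbf q\rangle^{-N}\quad(a=0,1,2),\qquad\quad |\mathbf q_1+\dots+\mathbf q_r|^{-1}\prod_{j=1}^r|\mathbf q_j|^{-1}\langle\mathbf q_j\rangle^{-N}.
$$

For large $N$ both are integrable in three dimensions, the second by the Cauchy–Schwarz inequality in $\mathbf q_1$.

*The limit.* The end of a bridge away from the root is an $\epsilon$-vertex. Its factor $\epsilon$ cancels the propagator $1/\epsilon$, and no vertex is used twice in this way. Every other line has nonzero momentum almost everywhere. The integrand thus converges almost everywhere, and dominated convergence gives the limit. The bound is a Schwartz seminorm of $A$, which proves continuity.

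*The bound (13).* A graph survives the limit only if each $\epsilon$-vertex is the far end of a bridge. The near end of such a bridge is the root or another $\epsilon$-vertex. Hence each $\epsilon$-vertex is connected to the root by a chain of bridges.

Take the root to be $AB_{\mathbf x}$. Deleting it splits the graph into pieces. The graphs in which no piece is attached to both $A$ and $B$ sum to $\langle A\rangle\langle B\rangle$. By the previous paragraph, a piece attached to both contains no $\epsilon$-vertex. It is therefore a single line or a single block.

Put $\eta_a(\mathbf p)=|\mathbf p|^{-a}\langle\mathbf p\rangle^{-N}$. For $a=1,2$ and large $N$ we have $\eta_a*\eta_a\le C\eta_a$, because in the convolution one of the two arguments has length at least $|\mathbf p|/2$. Consider the majorant of a piece as a density in the momentum it transfers from $A$ to $B$. For a single line this density is at most $C\eta_2$. For a block with $r$ lines to $A$ and $r'$ lines to $B$, it is at most

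$$
C\,\eta_1^{*r}\,\eta_1^{*r'}\le C'\eta_2 .
$$

The total momentum transfer has a density bounded by a convolution of such functions, hence again by $C\eta_2$. The remaining pieces contribute finite factors. This proves (13). ∎

### 3.6 The adiabatic limit

**Theorem 3.6.** *Let $\mu^2>m^2$ and $0<\beta<\infty$. For every $A\in\mathcal A[[g]]$, the limit*

$$
\omega(A)=\lim_{\epsilon\to0}\ \lim_{h\to1}\ \frac{\varpi^\epsilon\big(A\,U_h(0,i\beta)\big)}{\varpi^\epsilon\big(U_h(0,i\beta)\big)}
$$

*exists at every order in $g=\sqrt\lambda$. It defines a smooth, translation invariant KMS state for $\tau^V$, which equals $\omega_\beta$ at order zero. In particular $\omega(\varphi_V(x))=v/g+O(g)$.*

*Proof.* By (6), the quotient equals

$$
\frac{E_\epsilon\big(\Omega_h(A)e^{W_h}\big)}{E_\epsilon(e^{W_h})}=\sum_{n\ge0}\frac1{n!}E_\epsilon^T\big(\Omega_h(A);W_h;\dots;W_h\big).
$$

For $\epsilon>0$, each term is the integral of a product of cutoffs $h$ against an integrable function. The limit $h\to1$ is therefore $\langle\Omega(A)\rangle_{\epsilon,W}$.

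For later use we treat a larger family. For $b\in g\mathbb R[[g]]$, put $W'=\beta b[\zeta(0)]$ and

$$
\omega^b(A)=\lim_{\epsilon\to0}\langle\Omega(A)\rangle_{\epsilon,W+\epsilon W'},\tag{14}
$$

so that $\omega=\omega^0$. By Propositions 3.4 and 3.5 this limit exists, and it is the composition of $\Omega$ with a continuous linear functional on $\mathcal Q[[g]]$. That functional is normalized, real and translation invariant, as it is so for each $\epsilon>0$. Propositions 3.1 and 3.2(a) now show that $\omega^b$ is smooth, hermitian, translation invariant and KMS. At order zero it is $E_0\circ\varpi_\zeta=\omega_\beta$.

*The field equation.* Let $\mathsf G$ be the continuous operator on smooth functions that solves the inhomogeneous Cauchy problem for $D$ with zero data at $t=0$. Then $\psi-\mathsf GD\psi$ is a solution. Hence every $F\in\mathcal I$ satisfies

$$
F(\psi)=F(\psi)-F(\psi-\mathsf GD\psi),
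$$

and is a finite sum of functionals of the form considered in Proposition 3.2(b). For such a functional, (7) and (10) give

$$
\langle\Omega(F)\rangle_{\epsilon,W+\epsilon W'}=\epsilon\,\Big\langle\int\big(\zeta(\mathbf y)-b\big)G(\mathbf y)\,d\mathbf y\Big\rangle_{\epsilon,W+\epsilon W'} .
$$

The expectation value on the right has a finite limit. Thus $\omega^b(F)=0$.

*Positivity.* The free state $\omega_\beta$ is faithful on $\mathcal A/\mathcal I$. To see this, note that $\omega_\beta(A^*A)$ is a sum of squared norms of the kernels of $\alpha_{\omega_2-\Delta_+}A$, with positive weights on all four shells. If it vanishes, these kernels annihilate all products of plane wave solutions. On a compact set, every smooth solution is a superposition of such waves. Since $\omega_2-\Delta_+$ is a smooth bisolution, it follows that $A\in\mathcal I$.

Now let $A_j$ be the first coefficient of $A\in\mathcal A[[g]]$ that does not lie in $\mathcal I$. Then

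$$
\omega^b(A^*A)=g^{2j}\big(\omega_\beta(A_j^*A_j)+O(g)\big).
$$

This is a real series with a positive leading coefficient at even order, so it is a square. If there is no such coefficient, $\omega^b(A^*A)=0$. ∎

## 4. Clustering, uniqueness and the Goldstone Theorem

### 4.1 Decay of correlations

**Theorem 4.1.** *For $A,B\in\mathcal A[[g]]$, at every order and for every $N$,*

$$
\omega^b(A\,\tau_z^V\tau_{\mathbf x}B)-\omega^b(A)\,\omega^b(B)=\int e^{i\mathbf p\cdot\mathbf x}S(z,\mathbf p)\,d\mathbf p,\qquad |S(z,\mathbf p)|\le C_N|\mathbf p|^{-2}\langle\mathbf p\rangle^{-N},
$$

*locally uniformly for $0\le\operatorname{Im}z\le\beta$. In particular, the left side is bounded in $\mathbf x$ and tends to zero as $|\mathbf x|\to\infty$.*

*Proof.* By Proposition 3.2(a) and the continuity of the static functional, the left side is a Schwartz function of $\mathbf x$ plus the static truncated correlation of $\Omega(A)$ and $\Omega(B)_{\mathbf x}$. The map $\Theta$ is multiplicative and commutes with translations, so (13) applies to $\Theta\Omega(A)$ and $\Theta\Omega(B)$. The last statement follows from the Riemann–Lebesgue lemma. ∎

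The exponent $2$ is optimal. It is attained at order zero by $A=B=\psi_2(f)$ with $\int f\ne0$.

### 4.2 Uniqueness

We call a smooth KMS state a *pure phase* if it equals $\omega_\beta$ at order zero and clusters in the following sense. At each order, $\omega(A\tau_z^V\tau_{\mathbf x}B)$ is bounded in $\mathbf x$, locally uniformly in $z$, and $\omega(A\tau_{\mathbf x}B)\to\omega(A)\omega(B)$ as $|\mathbf x|\to\infty$. By Theorem 4.1, every $\omega^b$ is a pure phase.

Fix a real test function $f$ of integral one, supported in $x^0>-1$.

**Theorem 4.2.** *For every $a\in g\mathbb R[[g]]$ there is exactly one pure phase with $\omega(\psi_{2,V}(f))=a$. In particular, the family $\{\omega^b\}$ does not depend on the auxiliary function $k$.*

*Proof. Existence.* Add $b_jg^j$ to $b$ in (14). The covariance of $E_\epsilon$ has integral $1/(\beta\epsilon)$, so $\omega^b(\psi_{2,V}(f))$ changes by $b_jg^j+O(g^{j+1})$. We can therefore solve for $b$ recursively.

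*Uniqueness.* Let $\omega$ and $\omega'$ be two such phases, and suppose that $\omega-\omega'=g^j\sigma+O(g^{j+1})$ on $\mathcal A$. Then $j\ge1$. The functional $\sigma$ is smooth, vanishes on $\mathcal I$, and satisfies the KMS condition and the boundedness condition for the free dynamics. Furthermore $\sigma(1)=\sigma(\psi_2(f))=0$, and

$$
\sigma(A\tau_{\mathbf x}B)\longrightarrow\sigma(A)\omega_\beta(B)+\omega_\beta(A)\sigma(B).\tag{15}
$$

The functional $\sigma$ is determined by the smooth symmetric multisolutions

$$
s_n(x_1,\dots,x_n)=\sigma\big(:\!\psi(x_1)\cdots\psi(x_n)\!:\big),
$$

where normal ordering refers to $\omega_\beta$. Smear the last $n-1$ arguments with test functions, and convolve the first with a test function. Call the resulting $\mathbb C^2$-valued solution $u(t,\mathbf x)$.

Apply the KMS condition to a normal-ordered product of $n-1$ fields and a single field. By Wick's theorem, both boundary values equal $u$ plus contraction terms. The contraction terms satisfy the KMS condition by themselves, because $\omega_2$ does. Hence $u$ extends to an entire function of $t$ with period $i\beta$, bounded in $\mathbf x$ locally uniformly in $t$.

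Write $u=\sum_{l\in\mathbb Z}e^{2\pi lt/\beta}u_l(\mathbf x)$. The coefficients are bounded and solve $P(2\pi il/\beta,-i\nabla)u_l=0$. For $l\ne0$ we have $\det P\ge(2\pi l/\beta)^4$, so $u_l=0$. For $l=0$, the first component solves $(2v^2-\nabla^2)u=0$ and vanishes. The second component is bounded and harmonic, hence constant.

By symmetry, the only possibly nonzero component of $s_n$ is the one with all indices equal to $2$, and it is a constant $\gamma_n$. We already know that $\gamma_0=\gamma_1=0$. For $n\ge2$, use (15) with $A=\;:\!\psi_2(f)^{n-1}\!:$ and $B=\psi_2(f)$. The left side tends to $\gamma_n$ and the right side is zero. Thus $\sigma=0$, and by induction on $j$ we obtain $\omega=\omega'$. ∎

### 4.3 The Goldstone Theorem at every order

**Theorem 4.3.** *For $t>-1$ and $y^0>-1$, at every order in $g$ and in the sense of distributions,*

$$
\int d\mathbf x\;\omega\big([J_V^0(t,\mathbf x),\psi_{2,V}(y)]\big)=\frac{ig}{v}\,\omega\big(\operatorname{Re}\varphi_V(y)\big)=i+O(g^2).
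$$

The left side is thus a nonzero constant in time. Equivalently, the spectrum of the commutator function at $\mathbf p=0$ is concentrated at zero frequency. This is the conclusion of [BFP21, Theorem 4.1], now valid for every truncation of the series.

*Proof.* We use the standard charge argument, as in [DF99]. Let $f'$ be an $\mathbb R^2$-valued test function supported in $x^0>-1$. Let $\Delta_R$ be the retarded propagator, normalized by $D\Delta_R=-1$, and let $\partial'$ denote the derivative of functionals in the direction $\Delta_Rf'$.

By the field equation and field independence of $T$, adding $s\psi(f')$ to $V$ amounts to replacing $\psi$ by $\psi+s\Delta_Rf'$ in the interacting fields. Causal factorization then gives

$$
\partial'B_V(f)=i[B_V(f),\psi_V(f')]
$$

if $f$ is later than $f'$. If $\operatorname{supp}f$ does not meet the causal future of $\operatorname{supp}f'$, then $\partial'B_V(f)=0$.

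Smear (2) with $\rho(t)h(\mathbf x)$, where $\rho\in C_c^\infty(-1,\infty)$ equals $1$ on a time interval containing $\operatorname{supp}f'$ and $h=1$ on a large ball. Apply $\partial'$. On the left, only the late part $-f_0$ of $\dot\rho$ contributes, and $\int f_0=1$. On the right we obtain $-q_V(f')$ modulo $\mathcal I$. Hence

$$
[J_V^0(f_0\otimes h),\psi_V(f')]=i\,q_V(f')\quad\text{mod }\mathcal I .
$$

By current conservation and locality, for large $h$ the left side depends modulo $\mathcal I$ only on $\int f_0$. The identity therefore holds for every $f_0\in C_c^\infty(-1,\infty)$ of integral one. Apply $\omega$ and use $q_2=(g/v)\operatorname{Re}\varphi$. ∎

## Appendix A. Conservation of the current

We prove Proposition 2.1 by algebraic renormalization, in the spirit of [BD08].

Rescale the field by $g$ and put $\hbar=g^2$. The generator becomes $\tilde q=(-\psi_2,v+\psi_1)$. We look for an interaction $\sum_\ell\hbar^\ell\mathcal V_\ell$ with $\mathcal V_0=-v\psi_1|\psi|^2-\frac14|\psi|^4$ and $\mathcal V_\ell\in\mathcal P_4$. Here $\mathcal P_4$ is the finite dimensional space of real polynomials of dimension at most four.

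Let $\vartheta$ be the reflection $(\psi_1,\psi_2)(t,\mathbf x)\mapsto(\psi_1,-\psi_2)(-t,\mathbf x)$. Conjugation by $\operatorname{diag}(1,-1)$ maps $P$ to $P^T$, so $\vartheta$ acts as a linear anti-automorphism of $\mathcal A$. It also reverses the causal order, and is therefore compatible with causal factorization. Covariance of $T$ under $\vartheta$ and $O(3)$ is obtained by averaging at each step of the Epstein–Glaser induction.

We use the anomalous Master Ward Identity in the following form. Let $S_0$ be the free action and $\delta_f=\int f\,\tilde q\cdot\delta/\delta\psi$. There are unique symmetric multilinear maps $\mathsf A_f^n$ on local functionals such that, with $\mathsf A_f(V)=\sum_n\mathsf A_f^n(V,\dots,V)/n!$,

$$
T\Big(e^{iV/\hbar}\big(\delta_f(S_0+V)+\mathsf A_f(V)\big)\Big)=\int f(x)\,T\big(e^{iV/\hbar}\tilde q(x)\big)\cdot D\psi(x)\,dx .\tag{16}
$$

These maps are local, translation covariant and of order $\hbar$. If the density of $V$ has dimension at most four, so has that of $\mathsf A_f(V)$. This is proved in [BD08, Section 5.2]; for systems of fields see [Ho08, FR13]. The proof uses the properties of $T$ listed in Section 2.2 and the fact that $\Delta_+$ is a bisolution of scaling degree two.

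In the original variables each factor $V/\hbar$ is $O(g)$. Together with the bound on the dimension, this shows that only finitely many $n$ contribute to each power of $\hbar$. For $f$ supported where the cutoff equals $1$, integration by parts gives

$$
\delta_f(S_0+V)+\mathsf A_f(V)=\sum_\ell\hbar^\ell\int f\,\mathsf a_\ell,\qquad \mathsf a_\ell\in\mathcal P_4 ,
$$

where reality follows from unitarity. It suffices to make every $\mathsf a_\ell$ a divergence. Multiplying (16) by $(Te^{iV/\hbar})^{-1}$ and undoing the rescaling then gives (2).

For $\ell=0$ this is Noether's theorem. For $\ell\ge1$ we have, modulo divergences,

$$
\mathsf a_\ell=\delta\mathcal V_\ell+\mathsf b_\ell .
$$

Here $\delta$ generates the $U(1)$ action on $\mathcal P_4$, and $\mathsf b_\ell$ depends only on $\mathcal V_0,\dots,\mathcal V_{\ell-1}$. Assume inductively that these are $O(3)$-invariant and $\vartheta$-even. Since $\tilde q\cdot D\psi$ is $\vartheta$-odd, uniqueness in (16) shows that $\mathsf b_\ell$ is $O(3)$-invariant and $\vartheta$-odd.

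The group $U(1)$ is compact, so $\mathcal P_4=\ker\delta\oplus\delta\mathcal P_4$. Both summands are stable under $O(3)$ and $\vartheta$, and $\vartheta\delta=-\delta\vartheta$. With $\phi=v+\psi_1+i\psi_2$, the $O(3)$-invariant and $\vartheta$-odd elements of $\ker\delta$ are spanned by

$$
\operatorname{Re}\bar\phi\dot\phi=\tfrac12\partial_0|\phi|^2,\qquad \operatorname{Im}\bar\phi\ddot\phi=\partial_0\operatorname{Im}\bar\phi\dot\phi,\qquad \operatorname{Im}\bar\phi\nabla^2\phi=\nabla\cdot\operatorname{Im}\bar\phi\nabla\phi .
$$

All three are divergences. We can therefore choose an $O(3)$-invariant and $\vartheta$-even $\mathcal V_\ell$ for which $\delta\mathcal V_\ell+\mathsf b_\ell$ is a divergence. This closes the induction. After constants are dropped, $\mathcal L_I=\sum_\ell g^{2\ell-2}\mathcal V_\ell(g\psi)$ belongs to $g\mathcal P[[g]]$. ∎

## Appendix B. Proof of the cluster estimate

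We prove Proposition 3.1. The treatment of high frequencies follows [FL14] and [BFP21, Theorem 3.1]. The additional point is the regularity of $\Gamma$ at low momentum.

*The propagator.* Let $\rho\in C_c^\infty(\mathbb R^3)$ be equal to $1$ near the origin. Let $\mathcal C$ be a rectangle in $|\operatorname{Im}\nu|<2\pi/\beta$ that encloses $0$ and all $\pm\nu_\pm(\mathbf p)$ with $\mathbf p\in\operatorname{supp}\rho$. The function in (1) has one further pole inside $\mathcal C$. It lies at $\nu=0$ and has residue $\beta^{-1}P(0,\mathbf p)^{-1}$. Therefore

$$
\hat\Gamma=(1-\rho)\hat\omega_2-\frac{\rho}{2\pi i}\oint_{\mathcal C}\frac{e^{-i\nu t}P(\nu,\mathbf p)^{-1}}{1-e^{-\beta\nu}}\,d\nu+\frac1\beta\operatorname{diag}\Big(\frac{\rho}{\mathbf p^2+2v^2},\frac{\rho-\hat k^2}{\mathbf p^2}\Big).\tag{17}
$$

The function $\hat k$ is a power series in $\mathbf p^2$ with $\hat k(0)=1$. The last two terms of (17) thus have Schwartz weights in $\mathbf p$ and frequencies in a compact subset of $\mathbb C$. We call them *soft*.

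The first term is a sum over positive and negative shells. On the support of $1-\rho$, the frequencies and residues are smooth and all their derivatives are polynomially bounded.

*Reduction to momentum space.* Replace each $F_j$ by $\alpha_{\Gamma-\Delta_+}F_j$, which preserves compact support and microcausality. The truncated function is a finite sum over connected graphs without self-lines. A line from $i$ to $j>i$ carries $\Gamma$, and every uncontracted leg carries $k*\zeta$. We count these legs as soft, with frequency zero and weight $\hat k$.

Let $\mathbf y_e$ be the arguments of $\zeta$. The kernel of a graph is the Fourier transform of a function $\Phi$ of the spatial momenta of its lines and legs. It is evaluated at the differences $\mathbf x_i-\mathbf x_j$ along the lines and $\mathbf x_i-\mathbf y_e$ along the legs, with $\mathbf x_0=0$. Since the graph is connected, these differences depend injectively on $(\mathbf x,\mathbf y)$. It therefore suffices to prove that $\Phi$ and its $z$-derivatives are Schwartz functions, locally uniformly on the tube.

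At fixed momenta, $\Phi$ is entire in $z$, and it is cyclic by (4). The $n+1$ gaps between cyclically consecutive imaginary parts add up to $\beta$. After a cyclic permutation we may thus assume

$$
\operatorname{Im}(z_n-z_0)\le\frac{n\beta}{n+1}.
$$

A line on a negative shell then has a weight bounded by a polynomial times $e^{-\beta|\nu|/(n+1)}$.

*Rapid decrease.* Expand every line according to (17). Let $p^+$ be the collection of four-momenta of the lines on positive shells, and let $p'$ collect the real parts of all other four-momenta. The product of the weights is polynomially bounded in $p^+$ and rapidly decreasing in $p'$.

The product of the Fourier transforms of the vertex kernels is polynomially bounded. The bounded imaginary parts of soft frequencies only multiply the kernels by smooth functions from a bounded set. We claim that this product decreases rapidly in a conic neighbourhood of the closed cone

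$$
\mathcal K=\{p'=0,\ \text{every component of }p^+\text{ lies in }\overline V_+\}.
$$

Take a nonzero point of $\mathcal K$. Consider the first and the last vertex that meet a line of nonzero momentum. They are distinct, so at least one of them is microcausal. At the first, all such lines are outgoing, and at the last they are all incoming. The argument of the microcausal kernel is therefore a nonzero element of $\overline V_+^r\cup\overline V_-^r$, where $r$ is its number of legs. Its Fourier transform decreases rapidly in a cone around that argument. Compactness of the unit sphere in $\mathcal K$ proves the claim.

The components of $p^+$ stay at bounded distance from $\overline V_+$. Outside the conic neighbourhood, and for large momenta, we therefore have $|p'|\ge c|p^+|$ with some $c>0$, and the weights decrease rapidly. Hence $\Phi$ decreases rapidly in all directions. Derivatives with respect to the momenta or to $z$ multiply the kernels by polynomials and the weights by polynomially bounded factors, so the same argument applies to them.

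Finally, we used only a polynomial bound on the Fourier transform of the exceptional kernel. The estimates thus hold for derivatives of delta functions, locally uniformly in their position. The momentum integrals converge in $C^\infty$ with respect to that position and commute with the pairing. This proves the last statement. ∎
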